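# Secure Degrees of Freedom in the $K$-User Gaussian Interference Channel Without Wiretap Codes

Claude

*Autonomous unpublished manuscript*

*Abstract*— Koyluoglu, El Gamal, Lai and Poor showed that every user of the frequency-selective $K$-user Gaussian interference channel with confidential messages can attain $\frac{K-2}{2K-2}$ secure degrees of freedom (DoF). This paper gives a short proof that needs no wiretap code. The users take turns jamming with noise whose density is band-limited, while the others add suitably distributed random integers to their code symbols. A Fourier identity then makes each receiver's output independent of the unintended messages, and what remains is point-to-point coding. One fixed number of frequency slots suffices, and the secrecy requirement is met at each fixed power. The same construction also recovers both of their results on external eavesdroppers.

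## I. INTRODUCTION

Secrecy in wireless networks is usually obtained by extending Wyner's random binning [1]. For the $K$-user interference channel, Koyluoglu, El Gamal, Lai and Poor [2] combined binning with the interference alignment of Cadambe and Jafar [3] and obtained $\frac{K-2}{2K-2}$ secure DoF per user. Their full proof appears in [4], and the method was extended to X networks in [5]. Jamming later gave larger values. Xie and Ulukus [6] found the optimal sum secure DoF, $\frac{K(K-1)}{2K-1}$, for constant gains. Mukherjee, Xie and Ulukus [7] attained a sum of $\frac{K-1}{2}$ even with an additional eavesdropper whose channel is unknown.

These proofs estimate the information that leaks and then remove it by secrecy coding. In [4], this involves binned codebooks, multiple access decoding of the randomization indices at each unintended receiver, Fano's inequality, and several high-SNR limits of mutual informations. The scheme of [6] also needs Diophantine approximation, and that of [7] aligns $2K$ blocks of noise. For X networks, Wang, Xiao, Skoglund and Poor [8] avoid binning by letting one transmitter send aligned Gaussian noise. Their criterion, however, allows a leakage rate of $o(\log P)$, whereas [2] requires it to vanish at fixed power $P$.

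In this work, we prove the main theorem of [2] (Theorem 3 there) with inputs that leak nothing in the first place. The proof rests on two short lemmas, one on a Fourier series and one on a determinant. There is no binning and no decoding at the eavesdroppers, and the only rate computed is that of a scalar channel. The alignment is proved in full, and the only coding theorem quoted is Shannon's for a single memoryless channel. Afterwards we treat the external eavesdropper, which the main proof does not need.

The ingredients are due to others. The monomial precoders and their generic rank come from [3], [9]. Aligned jamming is used in [6]–[8], and the dedicated jammer of [8] is closest to ours. Vatedka, Kashyap and Thangaraj [10] obtained perfect secrecy for a two-way relay by sampling a band-limited density on lattice cosets, and Lemma 1 is a version of their construction. None of the DoF values below is new. The contribution is the observation that, after alignment, this construction protects all messages at all receivers at once, so that it replaces the whole multi-user secrecy analysis.

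## II. SYSTEM MODEL

*A. $K$-User Gaussian Interference Channel with Confidential Messages*

We use the model of [2]. Let $\mathcal K=\{1,\dots,K\}$ with $K\ge2$. Over $F$ frequency slots, receiver $i$ observes

$$\bar{\mathbf Y}_i(t)=\sum_{k\in\mathcal K}\mathbf H_{i,k}\bar{\mathbf X}_k(t)+\bar{\mathbf Z}_i(t),\qquad t=1,\dots,n, \tag{1}$$

where $\mathbf H_{i,k}=\mathrm{diag}(h_{ik}(1),\dots,h_{ik}(F))$ and the noise entries are independent $\mathcal N(0,1)$. Its entire observation is written $\mathbf Y_i$. The real gains are drawn once from a continuous distribution and revealed to all nodes. We use only that a nonzero polynomial in the gains is almost surely nonzero. This holds if they have a joint density, and also if they are independent and atomless.

The messages $W_k\in\{1,\dots,M_k\}$ are independent and uniform. As in the scheme of [2], encoders may use private randomness. Every transmitted codeword must satisfy

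$$\sum_{t=1}^n\|\bar{\mathbf X}_k(t)\|^2\le nFP. \tag{2}$$

Logarithms are to base 2. A rate $R$ per user is *achievable* if for each $\epsilon>0$ some code has $\frac1{nF}\log M_k\ge R-\epsilon$ and error probability at most $\epsilon$ for every $k$, together with

$$|\mathcal S|R-\frac1{nF}H(W_{\mathcal S}\mid\mathbf Y_i)\le\epsilon\qquad\text{for all } i\in\mathcal K,\ \mathcal S\subseteq\mathcal K-i. \tag{3}$$

A secure DoF of $\eta$ per user is achievable if there are achievable rates $R(P)$ with $R(P)/(\frac12\log P)\to\eta$ as $P\to\infty$.

Note that $H(W_{\mathcal S}\mid\mathbf Y_i)\ge\sum_{k\in\mathcal S}\log M_k-I(W_{\mathcal K-i};\mathbf Y_i)$. For codes of rate at least $R$, condition (3) therefore holds for large $n$ if the *leakage* $I(W_{\mathcal K-i};\mathbf Y_i)$ is $o(n)$.

*B. $K$-User Gaussian Interference Channel with an External Eavesdropper*

Here a further receiver $e$ has an output of the form (1), and (3) is required for $i=e$ and all $\mathcal S\subseteq\mathcal K$. In the first scenario, its gains are known to everyone.

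The second scenario is ergodic, in the block-fading sense specified in [4]. The gains are i.i.d. across $B$ blocks, and both $B$ and the block length may be large. The users know their own network's gains, but only the distribution of the eavesdropper's. The equivocation is conditioned on all gains.

## III. THE $K$-USER GAUSSIAN INTERFERENCE CHANNEL WITH CONFIDENTIAL MESSAGES

We begin with a one-time pad for addition over the reals. Consider the probability density

$$p(x)=c\left(\frac{\sin(\pi x/6)}{x}\right)^6,$$

where $c$ is the normalizing constant. For $s\in[0,1)$, let $\mu_s$ be the measure with mass $p(x)$ at each point $x\in s+\mathbb Z$. Since $p(x)=O((1+|x|)^{-6})$, the fourth moments of $p$ and of all the $\mu_s$ have a common bound. A sample from $\mu_s$ reveals $s$ when reduced modulo 1, but adding a sample from $p$ hides $s$ completely.

*Lemma 1:* Each $\mu_s$ is a probability distribution. Let $\tilde{\mathbf J}$ and $\tilde{\mathbf X}$ be vectors whose entries are all independent, where each entry of $\tilde{\mathbf J}$ has density $p$ and the $\ell$th entry of $\tilde{\mathbf X}$ has law $\mu_{s_\ell}$. If every column of the matrix $\mathbf A$ has $\ell_1$-norm at most 1, then the law of $\tilde{\mathbf J}+\mathbf A\tilde{\mathbf X}$ does not depend on the $s_\ell$.

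Next, we arrange for all interference to arrive in this form. Fix a user $j$ as the jammer and put

$$\mathbf T_{i,k}=\mathbf H_{i,j}^{-1}\mathbf H_{i,k},\qquad k\ne j.$$

Call $(i,k)$ a *cross pair* if $k\ne j$ and $i\ne k$. There are $N=(K-1)^2$ such pairs. For an integer $m\ge1$, take $F=(m+1)^N+m^N$ and consider the vectors

$$\prod_{\text{cross pairs }(i,k)}\mathbf T_{i,k}^{\alpha_{ik}}\,\mathbf 1,$$

where $\mathbf 1\in\mathbb R^F$ is the all-ones vector. Let $\mathbf U$ have as columns the $(m+1)^N$ vectors with exponents in $\{0,\dots,m\}$. Let $\mathbf V$ have as columns the $m^N$ vectors with exponents in $\{0,\dots,m-1\}$.

*Lemma 2:* Almost surely, the following hold.

1) For each cross pair, $\mathbf T_{i,k}\mathbf V=\mathbf U\mathbf A_{i,k}$, where every column of $\mathbf A_{i,k}$ is a standard unit vector.

2) For each $i\ne j$, the $F\times F$ matrix $[\,\mathbf U\ \ \mathbf T_{i,i}\mathbf V\,]$ is invertible.

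The jammer will send noise along $\mathbf U$, and every other user will send data along $\mathbf V$. The first property puts each interfering symbol on top of a jamming symbol, where Lemma 1 hides it. The second lets each active receiver extract its own symbols. With three users taking turns as the jammer, for example, each sends data two thirds of the time on nearly half of the dimensions. This gives nearly $\frac13$ secure DoF, more than the required $\frac14$. The general statement is as follows.

*Theorem 3:* With confidential messages, $\frac{K-2}{2K-2}$ secure DoF per user is almost surely achievable. More precisely, fix $m$ and let $F$ be as above. Almost surely there is a constant $C$, depending on $m$ and the gains but not on $P$, such that every rate

$$0\le R<\eta_m\left(\tfrac12\log P-C\right),\qquad \eta_m=\frac{K-1}{K}\cdot\frac{m^N}{(m+1)^N+m^N}, \tag{4}$$

is achievable with $F$ frequency slots. The leakage stays bounded as $n\to\infty$. It is exactly zero if (2) is required only in expectation.

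*Proof:* The two lemmas and the theorem are proved in Sections VI.A–VI.C. ∎

## IV. THE $K$-USER GAUSSIAN INTERFERENCE CHANNEL WITH AN EXTERNAL EAVESDROPPER

An eavesdropper with known gains is one more receiver with nothing to decode, just like the jammer's own receiver. Add the pairs $(e,k)$, $k\ne j$, to the cross pairs, so that $N=K(K-1)$. The proofs of Lemma 2 and Theorem 3 are unchanged, and they now cover $i=e$ as well. Let $m$ grow with $P$ so slowly that $C=o(\log P)$. Then (4) gives Corollary 4 of [2].

*Corollary 4:* If the eavesdropper's gains are known, then $\frac{K-1}{2K}$ secure DoF per user is almost surely achievable, with the messages also kept from the unintended receivers.

If those gains are unknown, a second user can jam along $\mathbf V$. The two jammers together fill all $F$ dimensions at the eavesdropper, and the other $K-2$ users keep nearly half a DoF each. This leads to Proposition 5 of [2].

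*Proposition 5:* In the ergodic scenario, $\frac12-\frac1K$ secure DoF per user is achievable without knowledge of the eavesdropper's gains.

*Proof:* See Section VI.D. ∎

## V. CONCLUSIONS

The secure DoF guarantee of [2] for confidential messages follows from monomial alignment, a one-time pad over the reals, and point-to-point coding. Secrecy comes from the distribution of the individual transmitted symbols. It therefore holds for any choice of error-correcting codes, and it needs no high-SNR analysis.

## VI. APPENDIX

*A. Proof of Lemma 1*

Write $\chi(x)=\exp(2\pi\sqrt{-1}\,x)$ and $\hat p(\xi)=\int p(x)\chi(\xi x)\,dx$. Since $\sin(\pi x/6)/(\pi x)=\int_{-1/12}^{1/12}\chi(-\xi x)\,d\xi$, the function $\hat p$ is a multiple of the sixfold convolution of the indicator of $[-\frac1{12},\frac1{12}]$. Hence $\hat p(\xi)=0$ for $|\xi|\ge\frac12$.

Fix $|\xi|\le\frac12$. As a function of $s$, the sum $\hat\mu_s(\xi)=\sum_{x\in s+\mathbb Z}p(x)\chi(\xi x)$ is continuous and 1-periodic. Its $q$th Fourier coefficient is $\hat p(\xi-q)$, which vanishes for every integer $q\ne0$. Thus

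$$\hat\mu_s(\xi)=\hat p(\xi)\qquad\text{for all } s \text{ and all } |\xi|\le\tfrac12. \tag{5}$$

Taking $\xi=0$ shows that $\mu_s$ has total mass 1.

The characteristic function of $\tilde{\mathbf J}+\mathbf A\tilde{\mathbf X}$ at a vector $\boldsymbol\xi$ is

$$\prod_a\hat p(\xi_a)\ \prod_\ell\hat\mu_{s_\ell}\big((\mathbf A^T\boldsymbol\xi)_\ell\big).$$

If some $|\xi_a|\ge\frac12$, this is zero. Otherwise $|(\mathbf A^T\boldsymbol\xi)_\ell|\le\frac12$ for all $\ell$, and (5) applies. In neither case does it depend on the $s_\ell$. ∎

*B. Proof of Lemma 2*

All gains are almost surely nonzero, so the $\mathbf T_{i,k}$ are defined. For a cross pair, multiplication by $\mathbf T_{i,k}$ raises one exponent by 1. It therefore takes each column of $\mathbf V$ to a column of $\mathbf U$, which proves the first claim.

For the second, regard the diagonal entries of all the matrices $\mathbf T$ as indeterminates. Row $f$ of $[\,\mathbf U\ \ \mathbf T_{i,i}\mathbf V\,]$ lists $F$ monomials in the indeterminates of slot $f$. They are distinct because $\mathbf T_{i,i}$ occurs in neither $\mathbf U$ nor $\mathbf V$. Different rows use different indeterminates, so the $F!$ terms of the determinant are distinct monomials and cannot cancel.

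The determinant is therefore also a nonzero rational function of the gains, as one sees by setting all gains from transmitter $j$ to 1. Hence it is almost surely nonzero. ∎

*C. Proof of Theorem 3*

Fix gains for which Lemma 2 holds for every $j$. Divide $n=Kn_1$ time slots into $K$ phases of length $n_1$, with user $j$ as the jammer in phase $j$.

*1) Encoding:* In phase $j$, each user $k\ne j$ has $m^N$ streams. Each stream carries its own part of $W_k$ as a codeword in $[0,1)^{n_1}$, from a code chosen in step 3. In each time slot, the user replaces each of its $m^N$ current code symbols $s$ by a fresh sample from $\mu_s$, forming a vector $\tilde{\mathbf X}_k$. The jammer draws a fresh vector $\tilde{\mathbf J}$ with i.i.d. entries of density $p$. The transmitted signals are

$$\bar{\mathbf X}_j=\gamma\,\mathbf U\tilde{\mathbf J},\qquad \bar{\mathbf X}_k=\gamma\,\mathbf V\tilde{\mathbf X}_k\quad(k\ne j),$$

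where $\gamma=b\sqrt P$. The second moments are uniformly bounded, so we can choose $b>0$, independent of $P$, such that each signal has expected squared norm at most $FP/2$ whatever the code symbols are. By Lemma 2,

$$(\gamma\mathbf H_{i,j})^{-1}\bar{\mathbf Y}_i=\mathbf U\Big(\tilde{\mathbf J}+\sum_{k\ne i,j}\mathbf A_{i,k}\tilde{\mathbf X}_k\Big)+\mathbf T_{i,i}\mathbf V\tilde{\mathbf X}_i+(\gamma\mathbf H_{i,j})^{-1}\bar{\mathbf Z}_i, \tag{6}$$

where the middle term is absent for $i=j$.

*2) Secrecy:* Condition on all the messages. The time slots are then independent, and so are the terms on the right of (6). Apply Lemma 1 with the matrices $\mathbf A_{i,k}$ placed side by side. It shows that the law of the first term does not depend on any message. Hence the conditional law of $\mathbf Y_i$ depends on $W_i$ alone. Since the messages are independent,

$$I(W_{\mathcal K-i};\mathbf Y_i)=0. \tag{7}$$

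*3) Reliability:* Receiver $i\ne j$ multiplies (6) by $[\,\mathbf U\ \ \mathbf T_{i,i}\mathbf V\,]^{-1}$. It obtains each entry of $\tilde{\mathbf X}_i$ plus Gaussian noise $Z$ of variance at most $\sigma^2/P$, where $\sigma$ does not depend on $P$. This noise is independent of the inputs and i.i.d. over the phase. Reduction modulo 1 turns each stream into the memoryless channel $S\mapsto(S+Z)\bmod1$ (cf. [11]). With $S$ uniform, its mutual information is

$$-h(Z\bmod1)\ \ge\ -h(Z)\ \ge\ \tfrac12\log P-C,\qquad C=\tfrac12\log(2\pi\mathrm e\,\sigma^2).$$

The first inequality holds because the density of $Z\bmod1$ at $z\bmod 1$ is at least that of $Z$ at $z$.

Shannon's coding theorem states that, on a memoryless channel, any rate below the mutual information of an input distribution can be attained with vanishing error probability [12, Ch. 7]. Put $r=R/\eta_m<\frac12\log P-C$. Each stream then has a code with $\lceil2^{n_1r}\rceil$ codewords and vanishing error probability, and a union bound covers the finitely many streams. Each user sends $m^N$ streams in each of $K-1$ phases, so $\frac1{nF}\log M_k\ge\eta_mr=R$. This proves (4), with zero leakage, when (2) is required only in expectation.

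*4) Power of each codeword:* Let any transmitter whose codeword violates (2) send zeros instead. Let $E$ be the indicator that some transmitter does so, and let $\mathbf Y_i'$ be the resulting output. Given the messages, a user's slot energies are independent, with means at most $FP/2$ and bounded variances. Chebyshev's inequality gives $\Pr\{E=1\}=O(1/n)$. Since $\mathbf Y_i'=\mathbf Y_i$ when $E=0$, the error probabilities still vanish, and

$$I(W_{\mathcal K-i};\mathbf Y_i')\le I(W_{\mathcal K-i};\mathbf Y_i)+H(E)+\Pr\{E=1\}\sum_k\log M_k. \tag{8}$$

By (7) and $\log M_k=O(n)$, the right side is $O(1)$. Hence (3) holds for large $n$, and (4) is achievable under (2).

Finally, $\eta_m\to\frac{K-1}{2K}$, which exceeds $\frac{K-2}{2K-2}$ because $(K-1)^2>K(K-2)$. Fix one $m$ with $\eta_m>\frac{K-2}{2K-2}$. Then $R=\frac{K-2}{2K-2}\cdot\frac12\log P$ satisfies (4) for all large $P$. ∎

*D. Proof of Proposition 5*

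The case $K=2$ is trivial, so let $K\ge3$. Fix $m$ and $\delta\in(0,\frac14)$. Run the $K$ phases of Section VI.C in every fading block, with two changes. In phase $j$, the cyclically next user $j'$ sends $\gamma\mathbf V\tilde{\mathbf J}'$, where $\tilde{\mathbf J}'$ has fresh i.i.d. entries of density $p$. The $K-2$ users that send data scale their signals by a constant $\lambda\in(0,1]$.

The matrix $\mathbf G=[\,\mathbf U\ \ \mathbf T_{e,j'}\mathbf V\,]$ is almost surely invertible by the argument of Section VI.B, since $\mathbf T_{e,j'}$ occurs in neither $\mathbf U$ nor $\mathbf V$. The eavesdropper observes

$$\bar{\mathbf Y}_e=\gamma\mathbf H_{e,j}\mathbf G\left(\begin{bmatrix}\tilde{\mathbf J}\\ \tilde{\mathbf J}'\end{bmatrix}+\sum_{k\ne j,j'}\lambda\mathbf G^{-1}\mathbf T_{e,k}\mathbf V\tilde{\mathbf X}_k\right)+\bar{\mathbf Z}_e.$$

Call a block *exposed* if, in some phase, a column of some $\lambda\mathbf G^{-1}\mathbf T_{e,k}\mathbf V$ has $\ell_1$-norm greater than 1. Using only the distribution of the gains, choose $\lambda$ so that this has probability at most $\delta$. In every other block, Lemma 1 shows that the law of the eavesdropper's output does not depend on the code symbols.

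The intended receivers decode as in step 3, where $C$ now depends on $\lambda$ and on the users' gains in the block. Choose $C_0$ with $\Pr\{C>C_0\}\le\delta$, and call a block *weak* if $C>C_0$. Neither $\lambda$ nor $C_0$ depends on $P$. Fix $0<r<\frac12\log P-C_0$. One code of rate $r$ serves all blocks that are not weak, because a receiver can add noise to reach the variance corresponding to $C_0$. In each such block, every user can deliver a packet of $L=\lfloor(K-2)m^Nn_1r\rfloor$ bits, with error probability tending to zero as $n_1\to\infty$.

Across blocks we use polynomial secret sharing [13], [14]. Let $D=\lceil2\delta B\rceil$. Each user forms a polynomial of degree less than $B-D$ over $\mathrm{GF}(2^L)$. Its $D$ lowest coefficients are private and uniformly random, and the other $B-2D$ form the message. The packets are its values at $B$ distinct points, which exist for large $n_1$. By interpolation, any $B-D$ packets determine the message, and any $D$ packets are jointly uniform whatever the message is.

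Suppose the gains give at most $D$ weak blocks and at most $D$ exposed blocks. Then the error probability vanishes as $n_1\to\infty$, and $\mathbf Y_e$ is independent of $W_{\mathcal K}$ given those gains. By the law of large numbers, the remaining gains have probability $\epsilon_B\to0$ as $B\to\infty$. They add at most $\epsilon_B$ to the error probability and at most $\epsilon_B\sum_k\log M_k$ to the leakage.

Enforce (2) as in step 4. For fixed $B$, we have $\Pr\{E=1\}\to0$ as $n_1\to\infty$, by Chebyshev's inequality given the gains and then bounded convergence. Inequality (8), applied to $W_{\mathcal K}$ and $\mathbf Y_e$ conditionally on the gains, shows that this adds only $o(n)$ to the leakage.

Letting $n_1\to\infty$ and then $B\to\infty$, we achieve every nonnegative rate below

$$(1-4\delta)\,\frac{K-2}{K}\cdot\frac{m^N}{F}\left(\tfrac12\log P-C_0\right).$$

Now let $m\to\infty$ and $\delta\to0$ so slowly with $P$ that $C_0=o(\log P)$. The resulting secure DoF is $\frac{K-2}{2K}=\frac12-\frac1K$. ∎
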